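\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{palatino}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\cl}{{\check\lambda}}
\newcommand{\cm}{{\check\mu}}
\newcommand{\cn}{{\check\nu}}
\newcommand{\cg}{{\check\gamma}}
\newcommand{\ct}{{\check\theta}}
\newcommand{\ck}{{\check\kappa}}

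\begin{document}
\numberwithin{equation}{section}
\setcounter{tocdepth}{1}
\title{Inverse Satake transforms without asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a spherical variety for a split reductive group over a $p$-adic field, in the class for which Sakellaridis computed the inverse Satake transform of an unramified $L$-function. We give a short algebraic proof of his formula, in its original generality. We start, as he does, from the known formula for Hecke eigenfunctions. The theory of asymptotics and the orthogonality relations are then replaced by a change of variables in a finite product of geometric series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short proof of the main theorem of Sakellaridis' paper \cite[Theorem 7.7]{Sa}, which inverts the Satake transform of a spherical variety $X$ on an unramified $L$-function. The theorem says that one should multiply the $L$-function by an explicit rational function $\beta$, expand the product as a series, and read off the coefficients at antidominant coweights.

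When $X$ is a reductive group, the inverse transform of an irreducible character of the dual group is given by the formula of Kato and Lusztig \cite{Kato, Lusztig}. The inverse transforms of $L$-functions are the ``basic functions'' which appear in Ng\^o's proposed extension of the Godement--Jacquet method \cite{Ngo}, and they were computed by Wen-Wei Li \cite{Li}. For general $X$, the only proof that I know in the literature is that of \cite{Sa}.

That proof transfers the problem to a horospherical degeneration of $X$ by the asymptotics map of Sakellaridis and Venkatesh \cite{SV}. It matches this map with the Cartan decomposition by means of a toroidal embedding, shows that the asymptotics are exact on the whole antidominant chamber, and bounds their support. It then computes the asymptotics of the characteristic function $\Phi^0$ of $X(\mathfrak o)$ from the formula for Hecke eigenfunctions, their orthogonality relations \cite[\S 9]{SaSph}, and a contour shift. Finally, it compares the Hecke action with a torus action on the degeneration, using Eisenstein integrals in the general case.

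Of all this we keep only the eigenfunction formula \cite[Theorem 7.2.1]{SaSph}. Its hypotheses are among those of the theorem to be proved, and it is the source of the function $\beta$. Regard the normalized eigenfunctions as one function $\Omega$ on $X$ with values in Laurent polynomials. We show that
$$ \Phi^0(x)=\text{the constant term of the series }\beta\cdot\Omega(x),$$
and apply a Hecke operator to both sides. The constant terms which arise are evaluated by the substitution $\cn\mapsto -w^{-1}\cn$ in the $w$-th summand of $\Omega$. The argument occupies Section \ref{sec:constant}. It involves no auxiliary variety, no integral and no question of convergence.

The transform is defined on a ring which can be larger than the image of the Hecke algebra. In Section \ref{sec:inverse} we check that the two rings have the same field of fractions, so that this case follows by clearing a denominator. Sections \ref{sec:assumptions}--\ref{sec:eigen} only recall the setting and the facts that we quote.

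\subsection{Acknowledgments}
The formula is due to Sakellaridis, and several of the ideas below are borrowed. The functions $B_w$ are the cocycles of \cite{SaSph}. Playing a symmetry against a triangularity is the classical way to prove orthogonality of Hall--Littlewood polynomials, cf.\ \cite{Mac, MacOrth} and \cite[\S 9]{SaSph}. Our Lemma \ref{key} is a term-by-term, formal version of that idea, and its closest precedent is the integral computed in the proof of \cite[Theorem 6.8]{Sa}. The plan of recognizing a wave packet as a delta function by its support, and then using equivariance, is familiar from Rosenberg's proof of spherical inversion for real groups \cite{Ros}. Lemma \ref{fractions} is known for symmetric varieties (see the references in the proof of \cite[Proposition 7.4]{Sa}), and may be known to experts in general.

\section{Assumptions and notation}\label{sec:assumptions}

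Let $F$ be a $p$-adic field with ring of integers $\mathfrak o$ and residue field of order $q$. Let $G$ be a split reductive group with universal Cartan $A$ and Weyl group $W$, and put $K=G(\mathfrak o)$.

A homogeneous spherical $G$-variety $X$ comes with a quotient torus $A_X$ of $A$, with cocharacter lattice $\Lambda_X$, and a little Weyl group $W_X\subset W$. Its dual group $\check G_X$ has maximal torus $\check A_X$, Weyl group $W_X$ and positive roots $\check\Phi_X^+\subset\Lambda_X$. We write $\mathfrak a\twoheadrightarrow\mathfrak a_X$ for the rational cocharacter spaces, $\mathfrak a^+$ and $\mathfrak a_X^+$ for their \emph{antidominant} chambers, and $\Lambda_X^+=\Lambda_X\cap\mathfrak a_X^+$. The stabilizer of the open Borel orbit is a parabolic $P(X)$, and $2\rho_{P(X)}$ is the sum of the roots in its unipotent radical.

Our hypotheses are those of \cite[\S\S 2 and 6]{Sa}:
\begin{itemize}
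\item $X$ is quasi-affine and \emph{wavefront}, the latter meaning that $\mathfrak a^+$ maps onto $\mathfrak a_X^+$. It satisfies the conditions of \cite[\S 2]{Sa} on measures and on orbits of $K$ and of an Iwahori subgroup; these enter only through the results that we quote.
\item The map $A(F)\to A_X(F)$ is onto, so that $\check A_X\subset\check A$.
\item $X$ is affine, or Whittaker-induced from an affine variety, and \cite[Theorem 7.2.1]{SaSph} applies to it, with the factor $\omega$ of that theorem constant. We spell this out in Section \ref{sec:eigen}.
\end{itemize}
In the Whittaker-induced case, ``function on $X$'' means a section of the line bundle defined by the generic character, and $W_X$, $\check G_X$, $\mathfrak a_X^+$ are those attached to this bundle \cite[\S 2.6]{SV}. Our arguments are the same in both cases.

The Cartan decomposition provides points $x_\cl\in X(F)$, for $\cl\in\Lambda_X^+$. Evaluation at these points identifies $C^\infty(X)^K$ with the space of all functions on $\Lambda_X^+$, and $\mathcal S(X)^K=C_c^\infty(X)^K$ with the finitely supported ones. The \emph{basic function} $\Phi^0$ is $1$ at $x_0$ and $0$ at the other $x_\cl$.

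Let $\mathcal C_X\subset\Lambda_X$ be the cone dual to the highest weights occurring in $F[X]$. These weights span $\mathfrak a_X^*$, since $X$ is quasi-affine, so $\mathcal C_X$ is strictly convex. They are dominant, so $\mathcal C_X$ contains $\check\Phi_X^+$.

Formal series $f=\sum_{\cn\in\Lambda_X}[f]_\cn\, e^\cn$ supported in finitely many translates of $\mathcal C_X$ form a ring. Rational functions will be expanded in this ring by the rule
$$(1-te^\cn)^{-1}=\sum_{i\ge0}t^ie^{i\cn}\qquad(t\in\CC,\ \ 0\ne\cn\in\mathcal C_X),$$
and $[f]_\cn$ will always denote the coefficient of $e^\cn$. For a Laurent polynomial $f$ we set $f^\vee=\sum[f]_\cn\, e^{-\cn}$.

\section{Definition: inverse Satake transform}\label{sec:definition}

We follow \cite[\S\S 3 and 7]{Sa}. Let $\delta_{(X)}\in\check A$ be the modular character of the Borel subgroup of the Levi of $P(X)$. Its positive square root is fixed by $W_X$. Put
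$$ Z=\delta_{(X)}^{\frac12}\check A_X\subset\check A,\qquad \mathcal H_X=\CC[Z]^{W_X}.$$
For $h\in\mathcal H_X$, let $\hat h\in\CC[\Lambda_X]^{W_X}$ be the function $\chi\mapsto h(\delta_{(X)}^{\frac12}\chi)$ on $\check A_X$, and define $h^\vee$ by $\widehat{h^\vee}=\hat h^\vee$. The classical Satake isomorphism, followed by restriction to $Z$, is a map
$$\mathcal H(G,K)\simeq\CC[\check A]^W\longrightarrow\mathcal H_X.$$
Its image $\mathcal H_X'$ is stable under $h\mapsto h^\vee$, which corresponds to inversion on $G$.

The action $\star$ of $\mathcal H(G,K)$ on $\mathcal S(X)^K$ makes it a \emph{torsion-free} $\mathcal H_X'$-module \cite[Theorem 6.2.1]{SaSpc}, and it extends to an action of $\mathcal H_X$ \cite[Theorem 8.0.2]{SaSph}. We need the extension only to state the next definition, and will use nothing about its construction.

\begin{definition}\label{def}
For $h\in\mathcal H_X$, set $\Sat^{-1}(\hat h)=h^\vee\star\Phi^0$.

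More generally, consider a $W_X$-invariant series whose support meets each coset of the linear span of $\mathcal C_X$ in a finite set. It is a sum of invariant Laurent polynomials, one for each coset, and $\Sat^{-1}$ is applied to it term by term.
\end{definition}

The resulting sum is locally finite, as will also be clear from Proposition \ref{inversion}.

\section{Hecke eigenfunctions}\label{sec:eigen}

In \cite[\S 7.1]{SaSph}, the colors of $X$ are used to define a finite multiset $\Theta^+$ of triples $(\ct,\sigma_\ct,r_\ct)$, each consisting of a weight in $\Lambda_X$, a sign and a half-integer; see also \cite[\S 4.2]{Boi}. We denote a triple by its weight, and put $t_\ct=\sigma_\ct q^{-r_\ct}$. Negation and $W_X$ act on the weight alone. The assumptions of \cite[Theorem 7.2.1]{SaSph} include the following properties:
\begin{enumerate}
\item[(a)] The weights in $\Theta^+$ are nonzero elements of $\mathcal C_X$.
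\item[(b)] The multiset $\Theta^+\sqcup(-\Theta^+)$ is $W_X$-stable.
\item[(c)] If $\cg\in\check\Phi_X^+$ is simple, the elements of $\Theta^+$ which its reflection sends into $-\Theta^+$ have sum $\cg$ or $0$.
\end{enumerate}
Indeed, the elements in (c) are prescribed there: they are the virtual weighted colors belonging to the spherical root $\gamma$. There is one, of weight $\cg$, in type $G$; there are two, with sum $\cg$, in type $T$; and there are none for a root added by Whittaker induction (cf.\ \cite[Statement 6.3.1]{SaSph}).

Define, for $\cl\in\Lambda_X$,
\begin{equation}\label{beta}
\beta=\frac{\prod_{\cg\in\check\Phi_X^+}(1-e^\cg)}{\prod_{\ct\in\Theta^+}(1-t_\ct e^\ct)},
\qquad
P_\cl=\sum_{w\in W_X}w\left(\beta^{-1}e^\cl\right).
\end{equation}
The series $\beta$ is supported in $\mathcal C_X$ and has constant term $1$. By the Weyl character formula, $P_\cl$ is a Laurent polynomial. The result that we share with \cite{Sa} is the following.

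\begin{theorem}[{\cite[Theorems 4.2.2 and 7.2.1]{SaSph}}]\label{eigen}
The polynomial $P_0$ is a nonzero constant $c$. The $K$-invariant, $\CC[\Lambda_X]$-valued function $\Omega$ on $X$ given by
$$\Omega(x_\cl)=c^{-1}q^{\langle\rho_{P(X)},\cl\rangle}P_\cl\qquad(\cl\in\Lambda_X^+)$$
satisfies $h\star\Omega=\hat h\cdot\Omega$ for all $h\in\mathcal H(G,K)$.
\end{theorem}

Here $\hat h$ refers to the image of $h$ in $\mathcal H_X$.

\section{The basic function as a constant term}\label{sec:constant}

For $w\in W_X$, let $B_w$ be the rational function $\beta/w(\beta)$, so that
\begin{equation}\label{sum}
\beta P_\cl=\sum_{w\in W_X}B_we^{w\cl},\qquad\text{and in particular}\qquad c\beta=\sum_{w\in W_X}B_w.
\end{equation}

\begin{lemma}\label{key}
Let $w\in W_X$.
\begin{enumerate}
\item For every $\cn\in\Lambda_X$ we have $[B_w]_\cn=[B_{w^{-1}}]_{-w^{-1}\cn}$.
\item For every $\cl\in\Lambda_X^+$, the series $B_we^{w\cl}$ is supported in $\cl+\mathcal C_X$.
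\end{enumerate}
\end{lemma}

\begin{proof}
Let $\check\Phi_w\subset\check\Phi_X^+$ and $\Theta_w\subset\Theta^+$ consist of the elements which $w^{-1}$ makes negative. By (b), $w\Theta^+$ is obtained from $\Theta^+$ by negating the elements of $\Theta_w$, and likewise for the roots. All other factors cancel in $\beta/w(\beta)$, leaving
\begin{equation}\label{product}
B_w=\prod_{\cg\in\check\Phi_w}(-e^\cg)\prod_{\ct\in\Theta_w}\Big((1-t_\ct e^{-\ct})\sum_{i\ge0}t_\ct^{\,i}e^{i\ct}\Big).
\end{equation}
The automorphism $-w^{-1}$ of $\Lambda_X$ maps $\check\Phi_w$ onto $\check\Phi_{w^{-1}}$ and $\Theta_w$ onto $\Theta_{w^{-1}}$, preserving the numbers $t_\ct$. Hence it carries \eqref{product}, factor by factor, to the same product for $w^{-1}$. This proves (1).

For (2), put $\ck=\frac12\big(\sum_{\check\Phi_X^+}\cg-\sum_{\Theta^+}\ct\big)$. By \eqref{product}, $B_w$ is supported in the translate of $\mathcal C_X$ by
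$$\sum_{\check\Phi_w}\cg-\sum_{\Theta_w}\ct=\ck-w\ck.$$
When $w$ is the reflection in a simple root $\cg$, the left side is $0$ or $\cg$, by (c). Thus $\ck$ is dominant, and so is $\ck-\cl$. It follows that
$$\ck-w\ck+w\cl=\cl+\big((\ck-\cl)-w(\ck-\cl)\big)\in\cl+\mathcal C_X.\qedhere$$
\end{proof}

For $f\in\CC[\Lambda_X]^{W_X}$, define $\Phi_f\in C^\infty(X)^K$ by taking a constant term:
\begin{equation}\label{Phif}
\Phi_f(x)=\big[f^\vee\beta\,\Omega(x)\big]_0.
\end{equation}

\begin{proposition}\label{packet}
Let $f\in\CC[\Lambda_X]^{W_X}$.
\begin{enumerate}
\item For $\cl\in\Lambda_X^+$ we have $\Phi_f(x_\cl)=q^{\langle\rho_{P(X)},\cl\rangle}[f\beta]_\cl$.
\item The function $\Phi_f$ lies in $\mathcal S(X)^K$, and $\Phi_1=\Phi^0$.
\item For $h\in\mathcal H(G,K)$ we have $h^\vee\star\Phi_f=\Phi_{\hat hf}$.
\end{enumerate}
In particular, $\Sat^{-1}(\hat h)=\Phi_{\hat h}$ for all $h\in\mathcal H_X'$.
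\end{proposition}

\begin{proof}
(1) Using in turn \eqref{sum}, Lemma \ref{key}(1), the invariance of $f$, and \eqref{sum} again:
\begin{align*}
[f^\vee\beta P_\cl]_0&=\sum_{w,\cm}[f]_\cm\,[B_w]_{\cm-w\cl}
=\sum_{w,\cm}[f]_\cm\,[B_{w^{-1}}]_{\cl-w^{-1}\cm}\\
&=\sum_w[fB_{w^{-1}}]_\cl=c\,[f\beta]_\cl.
\end{align*}

(2) Suppose that $\Phi_f(x_\cl)\neq0$. By (1), $\cl\in\supp f+\mathcal C_X$. On the other hand, $\beta P_\cl$ is supported in $\cl+\mathcal C_X$ by Lemma \ref{key}(2), so \eqref{Phif} gives $\cl\in\supp f-\mathcal C_X$. As $\mathcal C_X$ is strictly convex, only finitely many $\cl$ satisfy both conditions. For $f=1$ only $\cl=0$ does, and $\Phi_1(x_0)=[\beta]_0=1$.

(3) For a $K$-invariant function $\Phi$, the value $(h^\vee\star\Phi)(x)$ is a finite linear combination of values of $\Phi$, with coefficients independent of $\Phi$. So $h^\vee\star$ commutes with the linear functional $P\mapsto[f^\vee\beta P]_0$. It remains to use $h^\vee\star\Omega=\hat h^\vee\,\Omega$.
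\end{proof}

\begin{remark}
If $X$ is affine, then $\mathcal C_X\cap\Lambda_X^+=\{0\}$ by \cite[\S 6]{Knop}, and part (2) of the proposition follows from part (1) alone. Property (c) and Lemma \ref{key}(2) can then be skipped. They are there to treat Whittaker induction at the same time.
\end{remark}

\begin{example}
Let $X=T\backslash\PGL_2$, with $T$ a split maximal torus. Then $X/K$ is indexed by the distance of a vertex of the tree from the apartment of $T$. With $z=e^{\check\alpha/2}$ and $t=q^{-\frac12}$, we have $\beta=(1-z^2)/(1-tz)^2$, hence
$$(z+z^{-1})\,\beta=z^{-1}+2t+\cdots.$$
So $\Sat^{-1}(z+z^{-1})$ equals $2t$ on the apartment, $t$ at distance one, and $0$ elsewhere. As it should be, this is $t$ times the number of neighbors that a vertex has in the apartment.
\end{example}

\section{Inversion of the transform}\label{sec:inverse}

To pass from $\mathcal H_X'$ to $\mathcal H_X$ we need the following lemma. It is the only place where we use the wavefront condition.

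\begin{lemma}\label{fractions}
The rings $\mathcal H_X'$ and $\mathcal H_X$ have the same field of fractions.
\end{lemma}

\begin{proof}
It suffices to show that the morphism $Z/W_X\to\check A/W$ of complex varieties is generically injective. As $Z$ is irreducible, an element $w\in W$ which sends a general point of $Z$ into $Z$ must stabilize $Z$, hence also $\mathfrak a_X^*\subset\mathfrak a^*$. We show that such a $w$ acts on $Z$ as an element of $W_X$.

Fix a $W$-invariant inner product on $\mathfrak a^*$, and let $\xi\in\mathfrak a_X^*$ be dominant for $G$. Choose $v\in W_X$ so that, with $\xi'=vw\xi$, the functional $-(\,\cdot\,,\xi')$ on $\mathfrak a_X^*$ lies in the chamber $\mathfrak a_X^+$. By the wavefront condition, this functional is the restriction of an element of $\mathfrak a^+$. Since $\xi-\xi'\in\mathfrak a_X^*$ is a nonnegative combination of positive roots of $G$, we get $(\xi-\xi',\xi')\ge0$. But $|\xi|=|\xi'|$, so
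$$|\xi-\xi'|^2=-2(\xi-\xi',\xi')\le0,$$
that is, $vw\xi=\xi$.

Because $X$ is quasi-affine, the dominant $\xi$ form a convex cone spanning $\mathfrak a_X^*$. Such a cone is not covered by finitely many proper subspaces, so for some $v\in W_X$ the element $vw$ fixes all of $\mathfrak a_X^*$. It then acts on $Z$ as translation by $vw(\delta_{(X)}^{\frac12})\,\delta_{(X)}^{-\frac12}$. This character is positive, and has finite order because $vw$ does. Hence it is trivial.
\end{proof}

\begin{proposition}\label{inversion}
For every $h\in\mathcal H_X$ and $\cl\in\Lambda_X^+$:
$$\Sat^{-1}(\hat h)(x_\cl)=q^{\langle\rho_{P(X)},\cl\rangle}\,[\hat h\beta]_\cl.$$
\end{proposition}

\begin{proof}
By Lemma \ref{fractions}, there is a nonzero $b\in\mathcal H_X'$ with $bh\in\mathcal H_X'$. Proposition \ref{packet} gives
$$b^\vee\star\Phi_{\hat h}=\Phi_{\hat b\hat h}=(bh)^\vee\star\Phi^0=b^\vee\star(h^\vee\star\Phi^0).$$
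Both $\Phi_{\hat h}$ and $h^\vee\star\Phi^0$ lie in the torsion-free module $\mathcal S(X)^K$, so they are equal.
\end{proof}

Now take $\check\rho\in\Lambda_X^+$ not in the linear span of $\mathcal C_X$. Let $V_{\check\rho}$ be the irreducible representation of $\check G_X$ with lowest weight $\check\rho$, and let $L(\check\rho)$ be the function $\chi\mapsto\det(I-\chi|_{V_{\check\rho}})^{-1}$. We expand it in the strictly convex cone generated by $\check\rho$ and $\mathcal C_X$. We arrive at \cite[Theorem 7.7]{Sa}:

\begin{theorem}\label{main}
For every $\cl\in\Lambda_X^+$:
$$\Sat^{-1}\big(L(\check\rho)\big)(x_\cl)=q^{\langle\rho_{P(X)},\cl\rangle}\left[L(\check\rho)\cdot\frac{\prod_{\cg\in\check\Phi_X^+}(1-e^\cg)}{\prod_{\ct\in\Theta^+}(1-\sigma_\ct q^{-r_\ct}e^\ct)}\right]_\cl.$$
\end{theorem}

\begin{proof}
We have $L(\check\rho)=\sum_{n\ge0}\hat h_n$, where $\hat h_n$ is the character of $\Sym^nV_{\check\rho}$. Both $\hat h_n$ and $\hat h_n\beta$ are supported in $n\check\rho+\mathcal C_X$, and these sets lie in distinct cosets of the span of $\mathcal C_X$. So this is the decomposition of Definition \ref{def}. Apply Proposition \ref{inversion} to each $\hat h_n$ and add. For a given $\cl$, at most one term is nonzero.
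\end{proof}

The same proof applies to every series allowed in Definition \ref{def}.

\section{The group case; relation to earlier formulas}

Let $X=H$ be a split reductive group, with $G=H\times H$. Then $\Theta^+=\check\Phi_H^+$ and every $t_\ct$ equals $q^{-1}$. Properties (a)--(c) are standard facts about roots, and Theorem \ref{eigen} is Macdonald's formula \cite{Mac}. Moreover $\mathcal H_X'=\mathcal H_X$, so Lemma \ref{fractions} is not needed.

Identify $\mathcal H_X$ with the Hecke algebra of the copy of $H$ which acts by right translations, with $H(\mathfrak o)$ of volume $1$. Then $h^\vee\star\Phi^0=h$, and $x_\cl=\cl(\varpi)$ for a uniformizer $\varpi$. Writing $\rho_H$ for the half-sum of positive roots, we recover \cite[Corollary 8.1]{Sa}:

\begin{corollary}
Let $\hat h$ be an invariant Laurent polynomial, or one of the series $L(\check\rho)$. The bi-$H(\mathfrak o)$-invariant function $h$ with classical Satake transform $\hat h$ is given, for antidominant $\cl$, by
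$$h(\cl(\varpi))=q^{\langle\rho_H,\cl\rangle}\Bigg[\hat h\cdot\prod_{\cg\in\check\Phi_H^+}\frac{1-e^\cg}{1-q^{-1}e^\cg}\Bigg]_\cl.$$
\end{corollary}

If $\hat h$ is an irreducible character, the Weyl character formula turns the bracket into an alternating sum of values of the $q^{-1}$-analog of Kostant's partition function. This is the formula of Kato and Lusztig. If $\hat h=L(\check\rho)$, expanding $\prod(1-e^\cg)$ by the Weyl denominator formula gives the formula of \cite{Li}, as explained in \cite[\S 8]{Sa}.

\end{document}
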